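\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{{\cal H}}

\begin{document}

\begin{center}
{\Large\bf Ordering of energy levels and ground states of\\[1mm] Temperley-Lieb quantum spin chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the bottom of the spectrum of the Temperley-Lieb chains associated with the quantum groups of types $A_1$, $B$, $C$ and $D$, at finite length and with arbitrary positive couplings. For free boundary conditions and real $\delta=Q+Q^{-1}$, the lowest levels of any two sectors of spins $L<L'$ cross exactly once, at $\delta=2\cos\frac{\pi}{L+L'+1}$. The antiferromagnetic and ferromagnetic orderings of levels are the two extremes of this law. It gives the spin, degeneracy and Jordan cells of the ground level. For equal couplings and $0<\delta<2$ we also identify the solution of the Bethe equations which describes the ground state. For periodic boundary conditions and even length the ground state has a single transition, at a coupling which we compute. For closed non-local boundary conditions we prove the two outer plateaux of the spin staircase reported by Grosse, Pallua, Prester and Raschhofer, and the whole staircase when the closing bond is weak.
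\end{abstract}

\section{Introduction}

Many quantum spin chains are built from generators $U_1,\dots,U_{N-1}$ of the Temperley-Lieb (TL) algebra \cite{TL},
\begin{equation}
U_k^2=\delta U_k,\qquad U_kU_{k\pm1}U_k=U_k,\qquad U_kU_j=U_jU_k\quad(|k-j|>1),
\end{equation}
where $\delta=Q+Q^{-1}$. Their Hamiltonians are
\begin{equation}\label{ham}
\Ham=\sum_{k=1}^{N-1}J_kU_k+{\bf bt},\qquad J_k>0,
\end{equation}
with a boundary term ${\bf bt}$. Ghiotto and Malvezzi \cite{GM} applied the coordinate Bethe ansatz to the case $J_k=1$, for the representations of \cite{BK} and for periodic, closed non-local and free boundaries. This gives energies in terms of solutions of Bethe equations. It does not tell us which solution is lowest, or how the sectors are placed relative to each other.

That the answer is not simple is shown by a finding of Grosse et al.\ \cite{GPPR}, quoted in \cite{GM}. For the closed spin-$\frac12$ chain with $N$ even and $Q=e^{i\varphi}$, they report that the spin of the ground state climbs a staircase:
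\begin{equation}\label{stair}
L=0\ \ \Big(\frac\pi2<\varphi<\pi\Big),\qquad
L=l\ \ \Big(\frac{\pi}{2l+2}<\varphi<\frac{\pi}{2l}\Big),\qquad
L=\frac N2\ \ \Big(0<\varphi<\frac\pi N\Big).
\end{equation}
We know of no proof of such a staircase at arbitrary finite length, for any boundary condition.

Since \cite{GM}, the multiplicities of the sectors have been found \cite{Ku,RS,AK}, and the periodic chains have been related to families of twisted XXZ chains \cite{AK}. The transfer matrix of the free chain was treated in \cite{NP}, and its Hamiltonian was shown to have real spectrum for real $\delta$ and equal couplings \cite{MRRS}.

The known ordering theorems are monotone ones. Lieb and Mattis \cite{LM} proved that the lowest energy of the Heisenberg antiferromagnet ($\delta=-2$) increases with the spin. The same order is familiar for loop models with positive weights \cite{Ja}, which correspond to $\delta<0$. Nachtergaele, Spitzer and Starr \cite{NSS} proved the reverse order for the free spin-$\frac12$ chain with $\delta\ge2$. Ferydouni and Nachtergaele \cite{FN} have recently extended this to the spin-$s$ chains with $\delta=2s+1$. For $0<\delta<2$ the chain is not Hermitian and the loop weight is negative. Here different sectors are known to share eigenvalues at roots of unity \cite{PS}. Crossings of the leading levels at such points are predicted by conformal field theory \cite{Sa} and have been studied on narrow Potts strips \cite{JS}.

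Our main result covers the whole real $\delta$ axis. Let $E_L$ be the lowest level of spin $L$ of the free chain. Then for every $N$, all $J_k>0$ and all $L<L'$,
\begin{equation}\label{main}
{\rm sign}\,(E_L-E_{L'})={\rm sign}\Big(\delta-2\cos\frac{\pi}{L+L'+1}\Big).
\end{equation}
So the free chain obeys (\ref{stair}) exactly, in all the models of \cite{GM}, whether or not it is integrable. The same method determines the ground level of the periodic chains of even length. For the closed non-local chain it proves only part of (\ref{stair}).

We borrow two tools. One is the Perron-Frobenius theorem in the basis of link states, as used in \cite{NSS}. The other is the family of homomorphisms of Graham and Lehrer \cite{GL}, which exist at special values $\delta_0$. The new step is to keep such a map fixed while $\delta$ moves away from $\delta_0$. It then fails to commute with $\Ham$, but the commutator is $\delta-\delta_0$ times a non-negative matrix.

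Section 2 sets up the representations and this comparison. Sections 3, 4 and 5 apply it to periodic, non-local and free boundary conditions. Section 6 collects what remains open.

\section{Representations of the TL algebra}

Let $V$ have a basis $|\mu\rangle$, $\mu\in I$, where $I=-I$ is a set of $d\ge2$ real labels with largest element $\omega$. On two neighbouring sites put
\begin{equation}\label{U}
U=|b\rangle\langle b|,\qquad |b\rangle=\sum_\mu b_\mu|\mu,-\mu\rangle,\qquad
b_\mu b_{-\mu}=\epsilon=\pm1,\qquad \delta=\sum_\mu b_\mu^2 .
\end{equation}
Here $\langle b|$ is the transpose of $|b\rangle$, without complex conjugation. The models of \cite{BK,GM} have $b_\mu=\pm q^{-\langle e_\mu,\rho\rangle}$, with $d=2s+1$ for $A_1$, $d=2r+1$ for $B_r$, and $d=2r$ for $C_r$ and $D_r$. We use only (\ref{U}), and we assume that $\delta$ is real. This holds when $q$ is real or $|q|=1$. The substitution $b\to ib$ reverses the signs of $U$, $\delta$ and $\epsilon$, so $-\Ham$ is covered too.

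The {\em lowest level} $E(M)$ of a matrix $M$ is the least real part of its eigenvalues. For the full Hamiltonian we call it the ground level.

\subsection{Link states}

A planar link state joins some of the sites $1,\dots,N$ in pairs by non-crossing arcs. The other sites, called defects, are not enclosed by any arc. Let $W_n$ be the span of the states with $n$ defects.

For $N$ even we also use the spaces $W_n^a$ of annular states. Here the sites lie on a circle around a hole, and the defects run to the hole. An arc $(i,j)$ opens at $i$, closes at $j$, and encloses the sites met counterclockwise between them. We call $(k,k+1)$ a short arc and $(k+1,k)$ a long arc. Long arcs occur only in $W_0^a$.

The generator $U_k$ acts as $-e_k$, where $e_kw$ is defined as follows.
\begin{itemize}
\item[(R1)] If $w$ contains the short arc $(k,k+1)$, then $e_kw=-\delta w$.
\item[(R2)] If $k$ and $k+1$ are both defects, then $e_kw=0$.
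\item[(R3)] If $w$ contains the long arc $(k+1,k)$, it is replaced by the short one, with a factor $\alpha>0$.
\item[(R4)] Otherwise the two lines ending at $k$ and $k+1$ are joined to each other and the short arc is inserted, with a factor $1$.
\end{itemize}
The planar states without defects can also be read as chord diagrams in a disc with no hole. Then $e_N$ is defined by (R1) and (R4), a chord between $N$ and $1$ being short. We write $W^\circ$ for $W_0$ with this extra generator.

Let $w$ have $n$ defects and let $x\in V^{\otimes n}$. Define $|w;x\rangle\in V^{\otimes N}$ by placing $x$ on the defects and $(-\epsilon)^i|b\rangle$ on each arc $(i,j)$. The operator $-U_k$ contracts the sites $k,k+1$ with $-(-\epsilon)^k\langle b|$ and then inserts the short arc. The two ends of an arc have opposite parity. By (\ref{U}), the contraction with one end of an arc therefore moves the content of the other site to the far end of that arc, with factor $1$. The contraction gives $-\delta$ on the short arc and $d$ on the long arc. Hence
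\begin{equation}\label{embed}
-U_k|w;x\rangle=|e_kw;x\rangle,\qquad \alpha=d,
\end{equation}
with two qualifications. In case (R2) the left side is a vector with $n-2$ defects. In the annular case $x$ is shifted cyclically when a defect is carried across the bond $(N,1)$.

We recall how the multiplicities of \cite{Ku,RS,AK} arise, in a form valid for every $\delta$. Call a word in the alphabet $I$ reduced if $\omega$ is never followed immediately by $-\omega$. The numbers $d_n$ of reduced words of length $n$ satisfy
\begin{equation}
d_0=1,\qquad d_1=d,\qquad d_{n+1}=d\,d_n-d_{n-1}.
\end{equation}
Repeated cancellation of adjacent pairs $(\omega,-\omega)$ is a bijection from words of length $N$ to pairs $(w,x)$, with $w$ planar and $x$ reduced. The original word is the lexicographically greatest one occurring in $|w;x\rangle$. These vectors therefore form a basis of $V^{\otimes N}$.

Let $F_n$ be spanned by all $|w;x\rangle$ with at most $n$ defects and $w$ planar. Expanding $x$ in the same kind of basis shows that reduced $x$ suffice. By (\ref{embed}),
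\begin{equation}\label{dec}
F_n/F_{n-2}\simeq W_n\otimes R_n,\qquad \dim R_n=d_n,
\end{equation}
where $R_n$ is $V^{\otimes n}$ modulo the vectors containing an arc, and the algebra acts on $W_n$ only. We call $W_{2L}$ the sector of spin $L$. For $d=2$, $L$ is the quantum group spin. In general $N/2-L$ is the number of pseudoparticles of \cite{GM}.

\subsection{Positivity}

On link states $\delta$ enters only the diagonal of $\Ham=-\sum J_ke_k$, and all other entries are non-positive. For a real matrix $M$ with this sign pattern, the Perron-Frobenius theorem \cite{BP}, applied to $c-M$ with $c$ large, gives two facts.
\begin{itemize}
\item[(P1)] $E(M)$ is an eigenvalue, with non-negative left and right eigenvectors. Suppose $M$ is irreducible. Then $E(M)$ is algebraically simple, no other eigenvalue has the same real part, and the eigenvectors are strictly positive. Moreover $E(M)$ is analytic in the entries, and decreases strictly when an entry is decreased.
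\item[(P2)] If a complex matrix $M'$ has the same diagonal as $M$, and $|M'_{ij}|\le|M_{ij}|$ for $i\ne j$, then $E(M')\ge E(M)$.
\end{itemize}

The matrix $\Ham$ is irreducible on $W_n$, and hence on $W^\circ$. Indeed, the TL diagram whose halves are $w$ and $w'$ takes $w$ to $w'$, apart from closed loops. Every diagram is a product of generators \cite{RSA}, and none of these factors can join two defects.

It is also irreducible on $W_0^a$. A state there is determined by the set of $N/2$ sites which open an arc. If $k$ closes an arc and $k+1$ opens one, $e_k$ exchanges their roles. These are the moves of the totally asymmetric exclusion process on a ring, which connect all configurations.

\subsection{Positive null vectors}

The vectors below are given by the hook formula of Graham and Lehrer \cite{GL}. Since their signs are essential here, we include a direct verification.

\begin{lemma}\label{null}
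In each of the following cases the $e_j$, taken at $\delta=\delta_0$ and $\alpha=\alpha_0$, have a common null vector $v$ with strictly positive components.
\begin{itemize}
\item[(a)] Planar states on $n'$ sites with $n<n'$ defects, and $\delta_0=2\cos\frac{\pi}{m+1}$, where $m=\frac{n+n'}2$.
\item[(b)] Annular states on $2m$ sites without defects, and $\delta_0=2\cosh\eta$, $\alpha_0=2\cosh m\eta$, $\eta\ge0$.
\item[(c)] Annular states with at least two defects, and $\delta_0=2$.
\end{itemize}
The vector is invariant under rotation of the sites in (b), (c), and in (a) with $n=0$.
\end{lemma}

\begin{proof}
Define $[0]=0$, $[1]=1$ and $[h+1]=\delta_0[h]-[h-1]$. The size $h(a)$ of an arc $a$ is the number of arcs it encloses, itself included. Assume first that $n=0$ in (a). For a state $u$ put
\begin{equation}
v(u)=\prod_{a\in u}\frac1{[h(a)]}.
\end{equation}
All factors are positive, since $h\le m$ in (a).

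Only states $u$ containing the short arc $(j,j+1)$ occur in $e_jv$. Fix such a $u$, and let $\Phi$ be the region just outside that arc. A state mapped to $u$ by (R4) is obtained by cutting a line bordering $\Phi$ and leading the two ends through $\Phi$ to $j$ and $j+1$.

Let the arcs bordering $\Phi$ to the left of the short arc have sizes $s_1,s_2,\dots$, starting from the nearest. Denote their partial sums by $S_i$ and their total by $S$. Cutting the $i$-th arc replaces two arcs of sizes $s_i$ and $1$ by two of sizes $S_{i-1}+1$ and $S_i+1$. This multiplies $v(u)$ by
\[
\frac{[s_i]}{[S_{i-1}+1][S_i+1]}=\frac{[S_i]}{[S_i+1]}-\frac{[S_{i-1}]}{[S_{i-1}+1]}.
\]
The sum over $i$ telescopes. The same holds for the arcs on the right, of total size $T$. So
\begin{equation}\label{comp}
(e_jv)(u)=v(u)\Big(-\delta_0+\frac{[S]}{[S+1]}+\frac{[T]}{[T+1]}+t\Big),
\end{equation}
where $t$ collects the remaining terms. We claim that
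\begin{equation}\label{rest}
t=\frac{[S+T+2]}{[S+1][T+1]}.
\end{equation}
There are four possibilities for $\Phi$.
\begin{itemize}
\item It lies under an arc. That arc has size $S+T+2$, and cutting it gives arcs of sizes $S+1$ and $T+1$.
\item It is the outer region in (a). Then $t=0$, and also $[S+T+2]=[m+1]=0$.
\item It surrounds the hole in (b). Each bordering arc can be reached from the left and from the right, so $S=T=m-1$. Rule (R3) adds $t=\alpha_0/[m]=[2m]/[m]^2$.
\item It lies between two defects in (c). Cutting these gives $t=\frac1{S+1}+\frac1{T+1}$, and here $[h]=h$.
\end{itemize}
Thus (\ref{rest}) always holds. The identities $[S+T+2]=[S+2][T+1]-[S+1][T]$ and $[S]+[S+2]=\delta_0[S+1]$ now show that (\ref{comp}) vanishes.

Rotation invariance is clear in (b) and (c). In (a) a rotation by one site changes one size $h$ into $m+1-h$, and $[h]=[m+1-h]$.

Finally, let $n>0$ in (a). Add $n$ sites on the left and join them to the defects by nested arcs. This identifies our states with those defect-free states on $2m$ sites which have no arc between two added sites. A generator acting on the original sites never destroys such an arc, and it creates one exactly in case (R2). Discarding the states with such an arc therefore commutes with these generators. It turns the null vector on $2m$ sites into the required one.
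\end{proof}

We keep $v$ fixed and return to arbitrary $\delta$ and $\alpha$. These parameters enter only through (R1) and (R3), so
\begin{equation}\label{off}
e_jv=(\delta_0-\delta)D_jv+(\alpha-\alpha_0)D_j'v .
\end{equation}
Here $D_j$ projects onto the states containing the short arc $(j,j+1)$. The operator $D'_j$ turns the long arc $(j+1,j)$ into the short one and annihilates all other states. It is present only in case (b).

\subsection{Comparison of two sectors}

We compare a source space, with $n'\ge2$ defects, and a target space, in three settings:
\begin{center}
\begin{tabular}{cccl}
 & source & target & vector $v$ on $n'$ sites\\ \hline
(A) & $W_{n'}$ & $W_n$, $n<n'$ & Lemma \ref{null}(a)\\
(B) & $W^a_{n'}$ & $W^a_0$ & Lemma \ref{null}(b) with $\delta_0=\alpha_0=2$\\
(C) & $W^a_{n'}$ & $W^\circ$ & Lemma \ref{null}(a) with $n=0$
\end{tabular}
\end{center}
In (B) and (C) the Hamiltonian includes the bond $(N,1)$, with a positive coupling.

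\begin{lemma}\label{compare}
In each setting, and for all real $\delta$,
\begin{equation}\label{diff}
E_{\rm target}-E_{\rm source}=\kappa\,(\delta-\delta_0)-\kappa'(\alpha-\alpha_0),\qquad \kappa>0,\quad\kappa'\ge0,
\end{equation}
where $\kappa'=0$ in (A) and (C). In (A), $\kappa$ is analytic in $\delta$ and $\kappa\le\frac12(n'-n)\max J_k$.
\end{lemma}

\begin{proof}
Let $w\circ u$ be the state obtained by attaching $u$ to the defects of $w$. Define
\[
Xw=w\circ v=\sum_u v(u)\,w\circ u .
\]
The matrix $X$ is non-negative, has no zero column, and does not depend on $\delta$.

If $k$ and $k+1$ are not both defects of $w$, then $e_kXw=Xe_kw$. In the annular case $e_k$ may relabel the defects cyclically, but this leaves $v$ unchanged. If $k$ and $k+1$ are the $j$-th defect and the next one, then $Xe_kw=0$ and $e_kXw=w\circ e_jv$. With (\ref{off}) this gives
\begin{equation}\label{comm}
\Ham X-X\Ham=(\delta-\delta_0)Y-(\alpha-\alpha_0)Y',\qquad Yw=\sum_k J_k\,w\circ D_jv .
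\end{equation}
The sum runs over the pairs $k,k+1$ of neighbouring defects, and $Y'$ is defined in the same way with $D_j'$. Both matrices are non-negative.

Take the lowest right eigenvector $\psi\ge0$ of the source and the lowest left eigenvector $\zeta>0$ of the target. Then $\zeta X\psi>0$, and (\ref{comm}) yields (\ref{diff}) with
\[
\kappa=\frac{\zeta Y\psi}{\zeta X\psi},\qquad \kappa'=\frac{\zeta Y'\psi}{\zeta X\psi}.
\]
By the eigenvalue equation, the support of $\psi$ is closed under the moves (R4). These moves can carry a defect across arcs until it is next to another defect. Since $D_jv\ne0$ for every $j$, we get $Y\psi\ne0$ and $\kappa>0$.

In (A) both spaces are irreducible, so $\kappa$ is analytic. Each $u$ has $(n'-n)/2$ arcs, so $Y\le\frac12(n'-n)(\max J_k)X$ entry by entry.
\end{proof}

\section{Ground states: Periodic boundary conditions}

Let $N\ge4$ be even and ${\bf bt}=J_NU_N$, where $J_N>0$ and $U_N$ acts on the sites $(N,1)$. This section proves the following.

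\begin{theorem}\label{per}
Let
\begin{equation}
\delta_c=2\cosh\Big(\frac2N\,{\rm arcosh}\,\frac d2\Big).
\end{equation}
\begin{itemize}
\item[(i)] For $\delta<\delta_c$ the ground level is a negative, algebraically simple eigenvalue, and its eigenvector has no defects. It depends on the representation only through $\delta$ and $d$, and it decreases strictly with $d$.
\item[(ii)] For $\delta\ge\delta_c$ the ground level is $0$. For $\delta>\delta_c$ its generalized eigenspace is the common kernel of the $U_k$.
\end{itemize}
\end{theorem}

\subsection{Sectors with defects}

Let $E_n^a$ be the lowest level on $W_n^a$, with $\alpha=d$. Define $F_n^a$ like $F_n$, but with annular states. By (\ref{embed}), $F_0^a$ is a quotient of $W_0^a$. For $n\ge2$, the space $F_n^a/F_{n-2}^a$ is a quotient of $W_n^a\otimes V^{\otimes n}$, where some off-diagonal terms of $\Ham$ carry a cyclic shift of $V^{\otimes n}$. The shift has finite order, so diagonalizing it turns these factors into phases. By (P2), every eigenvalue on $F_n^a/F_{n-2}^a$ has real part at least $E^a_n$.

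Clearly $E^a_N=0$. For $2\le n<N$, the vector of Lemma \ref{null}(c) satisfies $\Ham v=(\delta-2)\sum_kJ_kD_kv$. This sum is strictly positive, because every state has a short arc. Pairing with the lowest left eigenvector gives
\begin{equation}\label{signn}
{\rm sign}\,E_n^a={\rm sign}\,(\delta-2),\qquad 2\le n<N .
\end{equation}

\subsection{The sector without defects}

For $\delta=2\cosh\eta\ge2$, take the vector of Lemma \ref{null}(b) with $2m=N$ and $\delta_0=\delta$. Then $\Ham v=(2\cosh\frac{N\eta}2-d)\sum_kJ_kD_k'v$. The lowest left eigenvector is strictly positive, so
\begin{equation}\label{sign0}
{\rm sign}\,E_0^a={\rm sign}\,(\delta-\delta_c),\qquad\delta\ge2 .
\end{equation}
It follows that
\begin{equation}\label{below}
E_0^a<E_n^a\qquad\text{for all } n\ge2 \text{ and } \delta<\delta_c .
\end{equation}
For $2\le\delta<\delta_c$ this comes from (\ref{signn}) and (\ref{sign0}). For $\delta<2$ it is Lemma \ref{compare}(B), since $\alpha=d\ge2$.

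We must check that the positive eigenvector of $W_0^a$ does not vanish in the spin chain. Consider the product covector with $\sum_\mu f_\mu\langle\mu|$ on odd sites and $\sum_\mu\langle\mu|$ on even sites. It takes the value $1$ on every defect-free state provided that
\begin{equation}\label{cov}
-\epsilon\sum_\mu b_\mu f_\mu=1,\qquad \sum_\mu b_{-\mu}f_\mu=1 .
\end{equation}
These equations are solvable if $(b_\mu)$ and $(b_{-\mu})$ are linearly independent. Otherwise $b_{-\mu}=\sigma b_\mu$ with $\sigma=\pm1$, and $\delta=\epsilon\sigma d$. As $\delta<\delta_c\le d$, we then have $\sigma=-\epsilon$, and the two equations coincide. So the covector exists, and a positive combination of link states cannot vanish.

\subsection{The ground level}

For $\delta<\delta_c$, the number $E_0^a$ is thus an eigenvalue on $F^a_0$. By (P1) and (\ref{below}) it is negative and simple, and all other eigenvalues have larger real part. It decreases strictly with $\alpha=d$ by (P1). This proves (i).

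For $\delta\ge\delta_c$ no eigenvalue has negative real part, by (\ref{signn}) and (\ref{sign0}). The state $|\omega\cdots\omega\rangle$ has energy $0$. For $\delta>\delta_c$ all real parts on $F^a_{N-2}=\sum_k{\rm im}\,U_k$ are positive, and $\Ham$ vanishes on the quotient by this space. The multiplicity of $0$ is therefore its codimension. As the $U_k$ are symmetric matrices, this is the dimension of their common kernel. This proves (ii).

In particular, two periodic chains with the same $\delta<2$, the same couplings and different $d$ never have the same ground level. This agrees with the dependence of the twists on $d$ found in \cite{AK}.

\section{Ground states: Non-local boundary conditions}

Let $N\ge4$ be even and $Q=e^{i\varphi}$ with $0<\varphi\le\pi$. The closed quantum group invariant chain \cite{GPPR,GM} has ${\bf bt}=J_0\,{\cal U}_0$, where $J_0>0$ and
\begin{equation}
{\cal U}_0=GU_{N-1}G^{-1},\qquad G=(Q-U_1)\cdots(Q-U_{N-1}).
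\end{equation}
Since $(Q-U_k)^{-1}=Q^{-1}-U_k$, the operator ${\cal U}_0$ belongs to the TL algebra, and (\ref{dec}) applies. Let $E_L^c$ be the lowest level of spin $L$. We prove the following.

\begin{theorem}\label{closed}
For arbitrary positive couplings:
\begin{itemize}
\item[(i)] $E^c_L>E^c_0$ whenever $(L+1)\varphi>\pi$. Hence every ground state has spin at most $\pi/\varphi-1$. For $\varphi>\pi/2$ the ground state is unique and has spin $0$.
\item[(ii)] For $\varphi<\pi/N$ the ground level is $0$, and it occurs only for spin $N/2$.
\item[(iii)] For $\varphi=\pi/r$, with $r$ an integer and $3\le r\le N$, the ground level occurs for some spin $L\ge(r-1)/2$.
\end{itemize}
\end{theorem}

\subsection{The singlet sector}

We use the relation between braid translation and annular diagrams, due to Martin and Saleur \cite{MS}. With $A=Q^{1/2}$, the operator $A^{-1}(Q-U_k)=A+A^{-1}e_k$ is the crossing of the Kauffman bracket \cite{Ka}. So $G$ is $A^{N-1}$ times the braid which carries the strand at $N$ to position $1$, over all the others. Diagrams are invariant under the second and third Reidemeister moves, and removing a curl gives a factor $-A^{\pm3}$.

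In a state without defects, the site $N$ closes an arc. After $G$ has acted, this arc lies over all the others and crosses itself once, always with the same sign. Hence $G$ acts on $W_0$ as a constant times the rotation $\tau$ by one site. It follows that ${\cal U}_0=-e_N$. The singlet sector is therefore $W^\circ$, and $E_0^c$ is a simple eigenvalue.

\subsection{Sectors with defects}

Let $n=2L\ge2$. For an annular state $w$, define $\Gamma w\in W_n$ by drawing all its arcs above the line of sites, without mutual crossings. The arcs which went through the bond $(N,1)$ now enclose the defects, and we let them pass over the defect lines. The map $\Gamma$ is onto, since it fixes the planar states.

In $W_n$ a braid of the defects acts as a power of $A$, because the other smoothing of a crossing joins two defects. We claim that
\begin{equation}\label{phases}
G\,\Gamma w=c(w)\,\Gamma\tau w,\qquad e_k\Gamma w=c_k(w)\,\Gamma e_kw\quad(1\le k\le N-1),
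\end{equation}
with $|c(w)|=|c_k(w)|=1$, and $c_k(w)=1$ in case (R1).

For the first relation, suppose that $N$ is a defect. Its line slides off the arcs, leaving a braid of the defects. If $N$ is the end of an arc, that arc lies over everything else and can be brought to its standard position, up to curls. For the second relation, all cases but one need only the second and third Reidemeister moves. The exception is the joining of a defect to an arc which passes over it. This produces one curl and a braid of the defects. Since $|A|=1$, the claim follows.

Conjugating $e_{N-1}$ by $G$ extends the second relation to the bond $(N,1)$. So $\Ham$ on $W_n$ is a quotient of the annular matrix, with phases attached to its off-diagonal terms. By (P2), $E_L^c\ge E^a_{2L}$.

If $(L+1)\varphi>\pi$, then $\delta<2\cos\frac{\pi}{L+1}$, and Lemma \ref{compare}(C) gives $E_0^c<E^a_{2L}$. For $\varphi>\pi/2$ this holds for all $L\ge1$, and $d_0=1$. This proves (i).

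\subsection{Unitary sectors}

We use two standard facts \cite{We,RSA}. For $0<\varphi<\pi/N$, each $W_n$ has a positive definite Hermitian form in which the $U_k$ are self-adjoint. For $\varphi=\pi/r$ and $2L+1<r$, the same is true of the irreducible quotient of $W_{2L}$. The kernel of this quotient map is itself a quotient of $W_{2(r-1-L)}$, and is zero if $r-1-L>N/2$.

In such a form $U_k\ge0$, because $\delta>0$. Also $G$ is unitary, because $(Q-U_k)^\dagger=Q^{-1}-U_k$. Hence ${\cal U}_0\ge0$ and $\Ham\ge0$.

In case (ii), a null vector of $\Ham$ is orthogonal to the images of all the $U_k$. These span $W_n$ for $n<N$. So $E^c_L>0=E^c_{N/2}$ for $L<N/2$.

In case (iii), consider an eigenvalue of spin $L<(r-1)/2$. Either it is at least $0=E^c_{N/2}$, or it occurs also for the spin $r-1-L>(r-1)/2$. This completes the proof of Theorem \ref{closed}.

\section{Ground states: Free boundary conditions}

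Now ${\bf bt}=0$ and $N\ge2$ is arbitrary. By (P1), the lowest level $E_L$ on $W_{2L}$ is a real, simple eigenvalue, analytic in $\delta$.

\subsection{Ordering of the sectors}

With one pseudoparticle and $J_k=1$, the levels are $\delta-2\cos(\pi a/N)$, $a=1,\dots,N-1$ \cite{GM}. The lowest of them crosses $E_{N/2}=0$ at $\delta=2\cos(\pi/N)$. Lemma \ref{compare}(A), with $n=2L$ and $n'=2L'$, extends this to all pairs of sectors and all couplings.

\begin{theorem}\label{order}
For all real $\delta$, all $J_k>0$ and all spins $L<L'$,
\begin{equation}
E_L-E_{L'}=\kappa\,\Big(\delta-2\cos\frac{\pi}{L+L'+1}\Big),\qquad 0<\kappa\le(L'-L)\max_kJ_k,
\end{equation}
where $\kappa$ is an analytic function of $\delta$.
\end{theorem}

The example above attains the upper bound. For $\delta<0$ the levels increase with $L$, and for $\delta\ge2$ they decrease. In between, every pair changes places once. For $\delta=2\cos\varphi$ the conformal weights of \cite{PS} are $h_L=L(L+1)\varphi/\pi-L$, and
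\[
h_L-h_{L'}=(L'-L)\Big(1-(L+L'+1)\frac{\varphi}{\pi}\Big).
\]
So at every finite length the $E_L$ are ordered exactly as these weights, even for disordered couplings.

\subsection{The ground level and its degeneracy}

Put $\delta_l=2\cos\frac{\pi}{2l}$ for $1\le l\le N/2$. Put also $\delta_0=\delta_{1/2}=-\infty$ and $\delta_{N/2+1}=+\infty$; in this subsection the subscript of $\delta$ denotes a spin.

\begin{theorem}\label{ground}
Let $l$ be one of the spins of the chain.
\begin{itemize}
\item[(i)] For $\delta_l<\delta<\delta_{l+1}$ the ground level occurs only for spin $l$. It is $d_{2l}$-fold degenerate and has no non-trivial Jordan cell.
\item[(ii)] For $\delta=\delta_l$, $l\ge1$, it occurs only for the spins $l-1$ and $l$. It has $d_{2l-2}$ Jordan cells of size two and $d_{2l}-d_{2l-2}$ of size one.
\end{itemize}
\end{theorem}

\begin{proof}
The spins are read off from Theorem \ref{order}. Part (i) then follows from (\ref{dec}) and the simplicity of $E_l$.

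For (ii), let $n=2l$ and $E=E_l=E_{l-1}$. Let $\Pi$ be the spectral projector of $\Ham$ for $E$. By (\ref{dec}), its range has dimension $d_n+d_{n-2}$. On this range $\Ham-E$ has square zero and rank at most $d_{n-2}$. We show that the rank equals $d_{n-2}$.

Let $\psi$ be the positive eigenvector in $W_n$. Let $\psi'$ and $\zeta$ be the positive right and left eigenvectors in $W_{n-2}$, with $\zeta\psi'=1$. For $x\in V^{\otimes n}$, only the terms which join two defects survive in $(\Ham-E)|\psi;x\rangle$. The $j$-th defect sits at a site $k\equiv j\pmod 2$. On $W_{n-2}$ the projector $\Pi$ acts as $\psi'\zeta$. Therefore
\[
(\Ham-E)\Pi|\psi;x\rangle\equiv|\psi';Cx\rangle\pmod{F_{n-4}},\qquad
C=\sum_{j=1}^{n-1}(-\epsilon)^j\gamma_j\,\langle b|_{j,j+1}.
\]
Here $\gamma_j=\sum J_k\psi(w)\zeta(w_k)>0$. The sum runs over the states $w$ whose $j$-th and $(j+1)$-th defects are neighbours $k,k+1$, and $w_k$ is $w$ with these two joined by an arc.

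It remains to see that $C$ maps onto $V^{\otimes(n-2)}$, or equivalently that $C^T$ is injective. Let the greatest word in $y\ne0$ begin with exactly $t$ letters $\omega$. The greatest word in the $j$-th term of $C^Ty$ is obtained from it by inserting $(\omega,-\omega)$ at position $j$. This word begins with $t+1$ letters $\omega$ if $j=t+1$, and with at most $t$ otherwise. So the term $j=t+1$ cannot be cancelled, and $C^Ty\ne0$.
\end{proof}

For even $N$, part (i) is the staircase (\ref{stair}). For example, the spin-$1$ chain with $q=e^{i\gamma}$ has $\delta=1+2\cos2\gamma$ and passes through all the plateaux, with degeneracies $1,8,55,377,\dots$. Jordan cells between sectors at roots of unity are known for homogeneous models \cite{PS,MSA}. Part (ii) counts them at the ground level for all couplings and all $d$.

\subsection{The Bethe roots of the ground state}

Let $J_k=1$ and $\delta=2\cos\varphi$ with $0<\varphi\le\pi/2$. In the variables $z_a=-\epsilon\xi_a$, the Bethe equations of \cite{GM} for $p=N/2-L$ pseudoparticles read
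\begin{equation}\label{bethe}
z_a^{2N}=\prod_{b\ne a}\frac{s(z_b,z_a)\,s(z_a^{-1},z_b)}{s(z_a,z_b)\,s(z_b,z_a^{-1})},\qquad s(z,z')=1+zz'-\delta z' .
\end{equation}
Put $z_a=e^{i\theta(\lambda_a)}$, where
\[
\theta(\lambda)=2\arctan\big(\tan\tfrac\varphi2\tanh\lambda\big),\qquad
\chi(\lambda)=2\arctan(\cot\varphi\tanh\lambda).
\]
Substitution gives $s(z_b,z_a)/s(z_a,z_b)=e^{-i\chi(\lambda_a-\lambda_b)}$. Hence (\ref{bethe}) holds if
\begin{equation}\label{log}
2N\theta(\lambda_a)+\sum_{b\ne a}\big[\chi(\lambda_a-\lambda_b)+\chi(\lambda_a+\lambda_b)\big]=2\pi a,\qquad a=1,\dots,p .
\end{equation}

\begin{theorem}\label{roots}
Let $0<L<N/2$. The system (\ref{log}) has a real solution if and only if $(2L+2)\varphi>\pi$. The solution is unique, and
\begin{equation}\label{energy}
E_L=\sum_{a=1}^p\big(\delta-2\cos\theta(\lambda_a)\big).
\end{equation}
For $0<\varphi<\pi/2$ the ground level is given by the largest $p<N/2$ for which (\ref{log}) is solvable, and it is $0$ if there is no such $p\ge1$.
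\end{theorem}

\begin{proof}
We follow the convexity and continuity method of Yang and Yang \cite{YY}. We have $|\theta|<\varphi$ and $|\chi|\le\pi-2\varphi$. The equation with $a=p$ therefore requires $2N\varphi+2(p-1)(\pi-2\varphi)>2\pi p$, which is $(2L+2)\varphi>\pi$.

Conversely, (\ref{log}) gives the critical points of
\[
{\cal S}=\sum_a\Big(2N\!\int_0^{\lambda_a}\!\theta-2\pi a\lambda_a\Big)
+\sum_{a<b}\Big(\int_0^{\lambda_a-\lambda_b}\!\chi+\int_0^{\lambda_a+\lambda_b}\!\chi\Big).
\]
The Hessian is positive definite, because $\theta'>0$ and $\chi'\ge0$. Let $\nu_1\le\dots\le\nu_p$ be the numbers $|\lambda_a|$ in increasing order. Using $|x-y|+|x+y|=2\max(|x|,|y|)$ and $\sum a\lambda_a\le\sum a\nu_a$, we get
\[
{\cal S}\ge2\sum_a\big[(N-2a+2)\varphi-\pi\big]\nu_a-{\rm const}.
\]
All the brackets are positive when $(2L+2)\varphi>\pi$. So there is exactly one critical point, and it is analytic in $\varphi$.

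Since $E_L$ does not depend on $d$, we may prove (\ref{energy}) for $d=2$. There
\[
U_k=Q\,\hat n_k+Q^{-1}\hat n_{k+1}-\delta\,\hat n_k\hat n_{k+1}-\sigma_k^+\sigma_{k+1}^--\sigma_k^-\sigma_{k+1}^+ ,
\]
where $\hat n_k$ counts a reversed spin at $k$. We use the coordinate Bethe ansatz of \cite{ABBBQ}. With $\beta(z)=z^N(z-Q)$, it states that
\[
f(x_1,\dots,x_p)=\sum\pm\prod_a\beta(z_a^{-1})z_a^{x_a}\prod_{a<b}\frac{s(z_a^{-1},z_b)\,s(z_b,z_a)}{z_b},\qquad x_1<\dots<x_p,
\]
satisfies the eigenvalue equation, with the energy on the right of (\ref{energy}), whenever (\ref{bethe}) holds. The sum is over permutations and inversions of the $z_a$, and the sign changes with each transposition or inversion.

At $\varphi=\pi/2$ the chain consists of free fermions, with one-particle levels $0$ and $-2\cos(\pi a/N)$, $1\le a\le N-1$. Our solution has $\theta(\lambda_a)=\pi a/N<\pi/2$. The pair factors in $f$ become $2\cos\theta(\lambda_a)+2\cos\theta(\lambda_b)>0$, and $\beta(z_a^{\pm1})\ne0$. So $f$ is a non-zero Slater determinant. It fills the $p$ lowest levels, and its energy is the lowest eigenvalue with $p$ reversed spins. That eigenvalue is algebraically simple, as $p<N/2$.

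By continuity, $f$ remains a non-zero eigenvector for the lowest level when $\varphi$ is near $\pi/2$. The space with $p$ reversed spins contains each sector $L'\ge L$ once. For $\delta<1$ its lowest level is therefore $E_L$, by Theorem \ref{order}. Thus (\ref{energy}) holds near $\pi/2$. Both sides are analytic, so it holds for $\pi/(2L+2)<\varphi\le\pi/2$.

By Theorem \ref{ground}, the ground level is attained at the least $L$ with $(2L+2)\varphi>\pi$. This gives the last statement.
\end{proof}

So, as $\varphi$ decreases, the ground state changes sector exactly when its real Bethe solution escapes to infinity. The divergence of a root at these values of $\varphi$ was noted in \cite{JK}.

\subsection{Closing the chain with a weak bond}

We return to the non-local chain of Section 4.

\begin{theorem}\label{weak}
Fix an even $N\ge4$ and $J_1,\dots,J_{N-1}>0$. There is $J_*>0$ such that, for $0<J_0<J_*$, all $\varphi\in[0,\pi]$ and all $L<L'$,
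\[
{\rm sign}\,(E^c_L-E^c_{L'})={\rm sign}\Big(\frac{\pi}{L+L'+1}-\varphi\Big).
\]
In particular (\ref{stair}) holds, with degeneracy $d_{2l}$ on the plateau of spin $l$.
\end{theorem}

\begin{proof}
At $J_0=0$ the lowest eigenvalue of each sector is simple, and all the others have larger real part. By compactness of $[0,\pi]$ this persists for small $J_0$. The eigenvalue and its eigenvector $\psi$ are then analytic in $(\varphi,J_0)$.

At $\varphi_*=\pi/(L+L'+1)$, the map $X$ of Lemma \ref{compare}(A) commutes with every $U_k$, and hence with ${\cal U}_0$. For small $J_0$ we still have $X\psi\ne0$. So the lowest eigenvalue of spin $L'$ is also an eigenvalue of spin $L$. Being close to $E_L$, it is the lowest one. Thus $E_L^c-E^c_{L'}$ vanishes at $\varphi_*$ for all small $J_0$.

At $J_0=0$ this difference has no other zero, and its $\varphi$-derivative at $\varphi_*$ is $-2\kappa\sin\varphi_*<0$. For small $J_0$ the derivative stays negative in a fixed neighbourhood of $\varphi_*$, and outside that neighbourhood the sign of the difference is unchanged.
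\end{proof}

\section{Conclusion}

For free boundaries we have ordered the lowest levels of all sectors, for every real $\delta$, every length and all positive couplings. This fixes the spin, degeneracy and Jordan structure of the ground level in all the models of \cite{GM}. In the range of the staircase it also selects the ground state among the solutions of their Bethe equations. On even periodic chains the staircase is replaced by one transition, at a point $\delta_c$ which depends on $N$ and on the dimension of the representation.

For the closed non-local chain our result is incomplete. With equal couplings, the setting of \cite{GPPR}, we have proved the two outer plateaux of (\ref{stair}) and the bounds of Theorem \ref{closed}. The intermediate plateaux are proved only for a weak closing bond, with a threshold $J_*$ which may depend on $N$. The obstacle is the phases in (\ref{phases}), which our estimate discards. The full ordering of Theorem \ref{weak} cannot hold for all couplings, since it fails for Heisenberg rings at $\varphi=0$ \cite{SST}. Periodic and closed chains of odd length have not been treated.

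\end{document}
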